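# A Folk Theorem for the Evolution of Preferences

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the evolution of preferences over outcomes when each player observes the opponents' preferences with probability $p$. Only efficient outcomes are stable for $p=1$, and for pure-strategy outcomes weak efficiency is known to survive a little noise. We show that this robustness fails for general outcomes. In $n$-player games with many similar actions, such as fine discretizations of continuous games, the stable fitness vectors fill out the entire feasible and individually rational set as $p\to1$, under a rank condition. For $n\ge3$ and every $p\in(0,1)$, we give necessary conditions and sufficient conditions for stability that differ only in the strictness of $n$ inequalities. The results hold against any bounded number of simultaneous mutations. Approximate efficiency returns when that number is unbounded.

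## 1. Introduction

The *indirect evolutionary approach* of Güth and Yaari (1992) separates what people want from what makes them successful. Players act on subjective preferences, while selection among preferences is governed by material payoffs. Samuelson (2001) objected that early applications admit only a few preferences and assume that they are observed perfectly. Dekel, Ely and Yilankaya (2007), hereafter DEY, responded with a model that admits every utility function over outcomes and lets each player observe the opponent's preferences with probability $p$. Tu and Juang (2024), hereafter TJ, carried the model to $n$ players drawn from $n$ populations.

The main finding of both papers is a contrast. If $p=0$, stable outcomes are Nash equilibria. If $p=1$, they are efficient, since otherwise mutants could imitate the incumbents and do better among themselves. This is the "secret handshake" of Robson (1990). Both papers show that a form of each conclusion survives a little noise, but only for pure-strategy outcomes. The efficiency result is sometimes summarized without this restriction, as in the introduction of Heller and Mohlin (2019). Which other outcomes are stable for $0<p<1$ has remained open.

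We study this question, under TJ's stability criterion, in games with sufficiently many similar actions. Examples are games whose actions can be accompanied by payoff-irrelevant messages, small perturbations of such games, and fine grids in continuous games. The Nash conclusion turns out to be robust for all outcomes. The efficiency conclusion is replaced by a folk theorem: as $p\to1$, the stable fitness vectors converge to the set of all feasible payoffs above the mixed-strategy minmax. This holds for any number of players.

For three or more players we obtain the answer at every $p\in(0,1)$. Up to boundary cases, an outcome is stable exactly when it comes from behavior that gives all types in a population the same fitness, and gives them more than a materialist could secure under punishment. For two players there is a second constraint, and we obtain matching conditions when uninformed players all use the same pure action.

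The secret handshake fails for the following reason. A player who does not observe her opponents responds to their average behavior. If she is exactly indifferent, her strategy survives an entry only when that average stays in a prescribed set. A polymorphic population stays in this set collectively, but a few mutant types cannot do so while behaving like incumbents. Hence, in every equilibrium close to the original one, some mutant is punished in most of its matches.

The closest earlier result is that of Herold and Kuzmics (2009). They support every symmetric outcome above the minmax in symmetric two-player games, under perfect and almost-perfect observability, by letting utility depend on the opponent's type. Our preferences depend on outcomes only, so that efficiency is still necessary at $p=1$. Folk theorems also hold for conditional commitments (Tennenholtz, 2004; Kalai et al., 2010), where the solution concept is Nash equilibrium and the handshake plays no part. We borrow three familiar ideas: disciplining behavior through its frequencies (Jackson and Sonnenschein, 2007), jointly controlled lotteries (Aumann and Maschler, 1995), and a dimensionality condition in the spirit of Fudenberg and Maskin (1986).

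Section 2 sets out the model. Section 3 treats a fixed degree of observability, and Section 4 contains the folk theorem. Section 5 discusses the scope of the results. The proofs are in Appendix A.

## 2. The Model

### Objective and Subjective Games

Let $G=(A,\pi)$ be a finite game with players $N=\{1,\dots,n\}$, $n\ge2$, whose payoffs measure fitness. A *type* is a von Neumann–Morgenstern utility function on $A$. Population $i$ consists of a finite set $T_i$ of types with positive shares $\mu_i$. A match $t\in T=\prod_iT_i$ is drawn from the product distribution $\mu$. We write $\Delta(Y)$ for the finitely supported distributions on a set $Y$.

Each player, independently and privately, observes the opponents' types with probability $p\in(0,1)$. Put $q=1-p$. A player who observes uses $b_i(t)\in\Delta(A_i)$. A player who does not uses her *default* $s_i(t_i)\in\Delta(A_i)$. In match $t$ the players therefore act independently, according to
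$$z_i(t)=q\,s_i(t_i)+p\,b_i(t).$$
The pair $(b,s)$ is an *equilibrium* if each $b_i(t)$ is a subjective best reply to $z_{-i}(t)$, and each $s_i(t_i)$ is a subjective best reply to $\sum_{t_{-i}}\mu_{-i}(t_{-i})z_{-i}(t)$. We then call $(\mu,b,s)$ a *configuration*.

The *aggregate outcome* is $\sum_t\mu(t)z(t)\in\Delta(A)$. The *average fitness* of $t_i$ is $\sum_{t_{-i}}\mu_{-i}(t_{-i})\pi_i(z(t))$. The configuration is *balanced*, with *fitness vector* $v$, if every type in population $i$ has average fitness $v_i$.

When $n=2$, the letters $j$ and $k$ denote the two different players, and
$$\bar z_j(t_k)=\sum_{t_j}\mu_j(t_j)z_j(t)$$
is the average behavior faced by $t_k$.

### The Stability Concept

An *entry of order $r$* is a nonempty set $M=M_1\sqcup\dots\sqcup M_n$ of new types, with at most $r$ in each population. Mutant $m$ has share $\varepsilon_m>0$, and the incumbents' shares are scaled down proportionally. Write $\tilde\mu$ for the resulting distribution and $|\varepsilon|=\sum_m\varepsilon_m$.

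A post-entry equilibrium is *$\eta$-nearby* if every $s_i(t_i)$ and $b_i(t)$, for $t\in T$, moves by at most $\eta$. It is *focal* if it is $0$-nearby. Play in matches that contain a mutant is restricted only by equilibrium.

**Definition 2.1.** A balanced configuration is *stable of order $r$* if the following holds for every entry of order $r$ and every $\eta>0$. There are $\bar\eta\in[0,\eta)$ and $\bar\epsilon>0$ such that, whenever $|\varepsilon|<\bar\epsilon$, an $\bar\eta$-nearby equilibrium exists, and every such equilibrium satisfies one of these conditions:

(i) some mutant has a strictly lower average fitness than every incumbent in its population;

(ii) within each population, all types have the same average fitness.

*Stable* means stable of order $1$. This is the definition in TJ (Section 5). Higher orders were studied for $p=1$ by Tu and Juang (2018).

### Versions and Plans

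Let $H=(X,f)$ be an $n$-player *reference game* with compact metric action spaces and continuous payoffs. The action spaces may be finite.

**Definition 2.2.** A finite game $G=(A,\pi)$ is an *$(L,\delta)$-version* of $H$ if there are maps $\phi_i\colon A_i\to X_i$ such that

1. $|\pi_i(a)-f_i(\phi(a))|\le\delta$ for all $i$ and $a$;
2. every $x_i\in X_i$ is within distance $\delta$ of $\phi_i(a_i)$ for at least $L$ actions $a_i$.

We call $\phi_i(a_i)$ the *image* of $a_i$, and use the same word for mixed strategies. An $(L,0)$-version of a finite game has at least $L$ exact copies of each action. For $\delta>0$, all small perturbations of such a game are $(L,\delta)$-versions. If the spaces $X_i$ have no isolated points, then so is the restriction of $H$ to any sufficiently fine grid.

A *plan* $P=(T,\mu,s,b)$ in $H$ describes behavior without specifying preferences. It consists of finite sets $T_i$, positive shares $\mu_i$, and arbitrary maps $s_i\colon T_i\to\Delta(X_i)$ and $b_i\colon T\to\Delta(X_i)$. For $p\in(0,1]$, the formulas above define its aggregate outcome, balancedness and fitness vector.

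A *splitting* of $P$ divides each $t_i$ into equally likely parts that behave, and are treated, as $t_i$. A configuration in a version of $H$ *realizes* $P$ if the images of its strategies form a splitting of $P$.

## 3. Partial Observability

Throughout this section $p\in(0,1)$ is fixed. We start with necessary conditions.

The opponents of a mutant can punish it only when they observe it. Accordingly, given a plan, a *punishment* of player $j$ is a map $\gamma\colon T_{-j}\to\prod_{k\ne j}\Delta(X_k)$. It leads the opponents $\omega\in T_{-j}$ to play
$$\zeta(\omega)=\big(q\,s_k(\omega_k)+p\,\gamma_k(\omega)\big)_{k\ne j}.$$
A fitness maximizer then earns
$$D_j(\gamma)=q\max_{x_j}\sum_\omega\mu_{-j}(\omega)f_j(x_j,\zeta(\omega))+p\sum_\omega\mu_{-j}(\omega)\max_{x_j}f_j(x_j,\zeta(\omega)).$$
The *reservation value* of $j$ is $\underline v_j=\inf_\gamma D_j(\gamma)$. Every configuration is a plan in $G$ itself, and so has reservation values.

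**Theorem 3.1.** *Let a configuration be stable in a finite game $G$, with fitness vector $v$.*

*(a) For every $j$, we have $v_j\ge\underline v_j$.*

*(b) If $n=2$, then also $v_j\ge\sum_{t_k}\mu_k(t_k)\,\pi_j\big(\bar z_j(t_k),s_k(t_k)\big)$.*

Part (b) holds because a mutant who plays the population average can be answered with the default. Part (a) implies that the Nash conclusion of DEY and TJ is robust for all outcomes. Let $R_G$ be the largest difference between two payoffs of one player in $G$.

**Corollary 3.2.** *In a stable configuration, the profile $\bar s$ of average defaults is a $2npR_G$-Nash equilibrium of $G$. The aggregate outcome is within $np$ of $\bar s$ in total variation.*

We turn to sufficient conditions, beginning with two populations. In our construction, each informed incumbent uses a copy of her action that names the current match. She is willing to depart from punishment only when the name contains her own type. The indifference of uninformed players forces a mutant to present essentially the same names to everybody, so it escapes punishment from only a few types.

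**Theorem 3.3.** *Let $H$ be a finite two-player game. Let $P$ be a balanced plan with fitness vector $v$ whose defaults are given by a single pure profile $x^0$. Suppose that, for both $j$ and all $t_k$,*
$$v_j>\underline v_j\qquad\text{and}\qquad v_j>f_j\big(\bar z_j(t_k),x_k^0\big).$$
*Then for every $r$ there is an $L$ such that, in every $(L,0)$-version of $H$, some configuration realizes $P$ and is stable of order $r$.*

When $\bar z_j(t_k)$ does not depend on $t_k$, these are the strict forms of the conditions in Theorem 3.1.

**Example 3.4.** Take the Prisoner's Dilemma considered by TJ. Its payoffs are $f_j=1+2c_k-c_j$, where $c_j$ is the probability that $j$ cooperates. TJ show that mutual defection is unstable for all $p\in(0,1)$, and that no pure outcome is stable for small $p>0$.

Let defection be the default, so that $\underline v_j=1$. Theorem 3.3 applies to every $(c_1,c_2)\in(0,p]^2$ with $c_1<2c_2$ and $c_2<2c_1$. Thus, with enough copies of the two actions, cooperation at rate $p$ is stable for every $p\in(0,1)$. So are outcomes arbitrarily close to mutual defection, however close $p$ is to $1$.

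The result does not depend on having two separate populations. Call a plan *symmetric* if $T_1=T_2$, $\mu_1=\mu_2$, $s_1=s_2$ and $b_1(t_1,t_2)=b_2(t_2,t_1)$.

**Corollary 3.5.** *If $H$, its version and $P$ are symmetric, then Theorem 3.3 also holds when both players are drawn from one population, with Definition 2.1 applied to that population.*

With three or more populations, an uninformed player also cares about how the other incumbents treat a mutant. Her default can then be made optimal only if mutants are punished. No restriction on the defaults is needed, and condition (b) has no counterpart.

**Theorem 3.6.** *Let $H$ be a finite game with $n\ge3$. Let $P$ be a balanced plan whose fitness vector satisfies $v_j>\underline v_j$ for all $j$. Then for every $r$ there is an $L$ such that, in every $(L,0)$-version of $H$, some configuration realizes $P$ and is stable of order $r$.*

Theorems 3.1 and 3.6 together characterize the stable outcomes for $n\ge3$, up to boundary cases. An outcome of $H$ is stable in versions with enough exact copies if it comes from a balanced plan with $v_j>\underline v_j$ for all $j$. It is stable only if it comes from a balanced plan with $v_j\ge\underline v_j$ for all $j$.

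**Example 3.7.** Three players choose contributions $x_i\in\{0,1,2\}$, with $f_i=\frac23(x_1+x_2+x_3)-x_i$. If everyone always contributes $1$, then $v_j=1$ and $\underline v_j=\frac43q$. With enough copies, this outcome is stable for all $p\in(\frac14,1)$, although everyone would gain if all contributed $2$. It is unstable for $p<\frac14$. This does not contradict TJ's efficiency theorem for pure outcomes, because the incumbents use different copies of the same contribution.

## 4. Almost-Perfect Observability

Exact copies are non-generic, so we first show that they are not needed. Call a plan *deterrent at $p$* if, at $p$, it is balanced and satisfies the conditions on plans in Theorem 3.3 (for $n=2$) or Theorem 3.6 (for $n\ge3$). Here $H$ need not be finite, and $p=1$ is allowed.

Call a plan *regular at $p$* if, for every $t$, the map
$$\beta\mapsto f\big(q\,s(t)+p\,\beta\big),\qquad \beta\in\prod_i\Delta(\operatorname{supp}b_i(t)),$$
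has a derivative of rank $n$ at $b(t)$. Distances between payoff vectors are measured in the maximum norm.

**Theorem 4.1.** *Let $P$ be deterrent and regular at $p_0\in(0,1]$, with fitness vector $v^0$, and let $r\ge1$. There are $L$ and $\delta>0$ with the following property. In every $(L,\delta)$-version of $H$, and for every $p\in(0,1)$ with $|p-p_0|\le\delta$, each $v$ within $\delta$ of $v^0$ is the fitness vector of a configuration that is stable of order $r$.*

Define the minmax values and the feasible and individually rational set by
$$m_j=\inf_{\sigma_{-j}\in\prod_{k\ne j}\Delta(X_k)}\ \max_{x_j}f_j(x_j,\sigma_{-j}),\qquad V=\{v\in\operatorname{co}f(X):v_j\ge m_j\text{ for all }j\}.$$
We say that $H$ has *full rank* if, in some finite subgame, the mixed extension of $f$ has a derivative of rank $n$ at some point. Generic finite games with at least two actions per player have full rank. For $n=2$, full rank is automatic when $V$ has nonempty interior.[^1]

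**Theorem 4.2 (Folk theorem).**

*(a) Suppose that $H$ has full rank. Let $C$ be a compact subset of the interior of $V$, and let $r\ge1$. There are $L$, $\delta>0$ and $\bar p<1$ such that, in every $(L,\delta)$-version of $H$ and for every $p\in(\bar p,1)$, each $v\in C$ is the fitness vector of a configuration that is stable of order $r$.*

*(b) For every $\xi>0$ there are $\delta>0$ and $\bar p<1$ such that, in every $(1,\delta)$-version of $H$ and for every $p\in(\bar p,1)$, the fitness vector of any stable configuration is within $\xi$ of $V$.*

Suppose that $H$ has full rank and that $V$ has nonempty interior. Since $V$ is convex, the set of stable fitness vectors then converges to $V$ in the Hausdorff metric as $L\to\infty$, $\delta\to0$ and $p\uparrow1$. At $p=1$, by contrast, stable fitness vectors in every one of these games are Pareto efficient among mixed profiles (TJ, Section 3).

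The order $r$ is arbitrary in Theorem 4.2, but it is fixed before the configuration is chosen. This cannot be avoided, since mutants who reproduce the whole population can use the handshake.

**Theorem 4.3.** *Let a configuration in a finite game $G$ be stable of every order, with fitness vector $v$. Then no $w\in\operatorname{co}\pi(A)$ satisfies $w_i>v_i+nqR_G$ for all $i$.*

[^1]: Suppose that the rank is at most $1$ throughout a finite subgame. A payoff difference caused by player 1 against $x_2$ and one caused by player 2 against $x_1$ are both directional derivatives at $(x_1,x_2)$, so they are parallel. If both players cause nonzero differences, all payoffs therefore lie on a line. Otherwise $f$ is a linear function of one player's strategy, with rank at most $1$, and the same conclusion holds.

## 5. Conclusion

Of the two classical conclusions about the evolution of preferences, only the Nash conclusion is robust to noise. In games with many similar actions, almost-perfect observability imposes nothing beyond feasibility and individual rationality. The restriction to pure outcomes in the robustness theorems of DEY and TJ is therefore essential.

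These are results about the static stability criterion, and we do not claim that our configurations attract any selection dynamics. They rely on exact indifferences and on the postulate that play stays nearby after an entry. We use TJ's notion of a nearby equilibrium throughout. The definition in DEY can also test distant equilibria (see TJ, Section 4), about which we make no claim. Our sufficiency proofs do not use the option $\bar\eta=0$: they establish condition (i) for every small $\bar\eta>0$. Theorem 4.3 identifies one strengthening of the criterion that restores approximate efficiency.

Three cases remain open: the boundary $v_j=\underline v_j$, two-player games with mixed or type-dependent defaults at a fixed $p$, and games with few actions.

## Appendix A. Proofs of Theorems

### Proof of Theorem 3.1

(a) Let a single mutant with utility $\pi_j$ enter population $j$, adding a constant if necessary to make it a new type. Stability provides equilibria arbitrarily near the original one in which the mutant earns no more than the incumbents of population $j$. Their fitness in these equilibria tends to $v_j$.

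The mutant maximizes fitness both when it observes and when it does not. It therefore earns $D_j(\gamma)$, computed with the post-entry defaults, where $\gamma$ is the informed behavior of its opponents toward it. Now $D_j(\gamma)$ is continuous in the defaults, uniformly in $\gamma$. Passing to the limit gives $v_j\ge\underline v_j$.

(b) Let a mutant with constant utility enter population $j$. Give it the average default of that population. When it observes $t_k$, let it play the average of $b_j(\cdot,t_k)$. Its overall behavior toward $t_k$ is then $\bar z_j(t_k)$.

The uninformed beliefs of $t_k$ are unchanged, and $s_k(t_k)$ is also a best reply when she observes the mutant. This defines a focal equilibrium. The mutant earns the right-hand side of the stated inequality, and the incumbents of population $j$ earn $v_j$. ∎

### Proof of Corollary 3.2

With probability at least $1-np$, nobody observes. This gives the bound in total variation, as well as
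$$v_j\le\pi_j(\bar s)+npR_G,\qquad \underline v_j\ge\max_{a_j}\pi_j(a_j,\bar s_{-j})-npR_G.$$
Now apply Theorem 3.1(a). ∎

### The Main Construction

The sufficiency results all rest on the following lemma.

**Lemma A.1.** *Let $P$ be deterrent at $p_0\in(0,1]$ with fitness vector $v^0$, and let $r\ge1$. There exist*

- *a splitting of $P$, again written $(T,\mu,s,b)$;*
- *finite sets $\hat A_i$ of "listed" actions, with image maps $\phi_i\colon\hat A_i\to X_i$;*
- *strategies $\hat s_i(t_i)\in\Delta(\hat A_i)$ with image $s_i(t_i)$;*
- *listed actions $\alpha_i(t,x)$ with image $x$, for $x\in\operatorname{supp}b_i(t)$;*
- *a number $\delta_0>0$,*

*with the following property. Suppose that*

1. *$G$ is a finite game with $A_i\supseteq\hat A_i$, and the maps $\phi_i$ extend to $A_i$ so that $|\pi-f\circ\phi|\le\delta_0$;*
2. *$p\in(0,1)$ and $|p-p_0|\le\delta_0$;*
3. *each $\beta_i(t)$ has the same support as $b_i(t)$ and is within $\delta_0$ of it.*

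*Let $\hat b_i(t)$ play $\alpha_i(t,x)$ with probability $\beta_i(t)(x)$. Then the elements of each $T_i$ can be given preferences for which $(\mu,\hat b,\hat s)$ is a configuration. If this configuration is balanced, it is stable of order $r$.*

The following conventions apply to both cases of the proof. Put $q_0=1-p_0$, and let $R>0$ bound the range of each $f_i$. We first choose a margin $\sigma>0$. We then take $\delta_0\le p_0/2$ so small that the perturbations in 1–3 together change each fitness estimate below by at most $\sigma$.

A term $o(1)$ tends to zero with $\bar\eta$ and $|\varepsilon|$, uniformly over $\bar\eta$-nearby equilibria. Every incumbent of population $j$ thus earns at least $v_j^0-\sigma-o(1)$. It suffices to prove two claims:

- **Existence.** For each $\bar\eta>0$, an $\bar\eta$-nearby equilibrium exists once $|\varepsilon|$ is small.
- **Loss.** In every $\bar\eta$-nearby equilibrium, some mutant, in some population $j$, earns at most $v_j^0-2\sigma+o(1)$.

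Utility functions can always be made distinct by adding constants.

### Proof of Lemma A.1 for $n=2$

**Step 1: Punishing preferences.** Average a nearly optimal punishment over $T_k$. This gives $\bar\gamma_k\in\Delta(X_k)$ and $\sigma>0$ such that, for both $j$ and all $t_k$,
$$\max_{x_j}f_j(x_j,q_0x_k^0+p_0\bar\gamma_k)<v_j^0-4\sigma,\qquad f_j(\bar z_j(t_k),x_k^0)<v_j^0-4\sigma .$$
Let $S_k=\operatorname{supp}\bar\gamma_k\cup\{x_k^0\}$. For $d\in S_k$ and $\xi\in\Delta(X_j)$, put
$$h_k(d,\xi)=c_d\big[v_j^0-4\sigma-f_j(\xi,q_0x_k^0+p_0d)\big],$$
with weights $c_d>0$. For every $\xi$, the bracket is positive for some $d$. Hence
$$d\in\arg\max h_k(\cdot,\xi)\ \Longrightarrow\ f_j(\xi,q_0x_k^0+p_0d)<v_j^0-4\sigma. \tag{A.1}$$

Take $c_{x_k^0}$ large relative to the other weights. Then $x_k^0$ is the unique maximizer at every $\bar z_j(t_k)$. Choose the weights generically as well, so that there is a unique maximizer $d_k(t)$ at every $z_j(t)$. These strict maximizers persist under 2 and 3 when $\delta_0$ is small.

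**Step 2: The configuration.** Split each element of $T_1$ and $T_2$ into $K\ge(16r/p_0)\max\{1,R/\sigma\}$ parts. All shares are then at most $1/K$, and
$$K\ge 8r/p,\qquad 8rR/(pK)\le\sigma .$$

The listed actions of $k$ are the quadruples $(x,d,\tau,e)$. Here $x$ ranges over a finite subset of $X_k$ containing $S_k$ and the supports of $b_k$, while $d\in S_k$, $\tau\in T$ and $e\in\{0,1\}$. The image of this action is $x$, and its *name* is $\tau$. All unlisted actions receive one fixed name.

For $y\in\mathbb R^T$ define
$$\ell^k(y)_\tau=y(\tau)-\mu_j(\tau_j)\sum_{\tau':\,\tau'_k=\tau_k}y(\tau').$$
The map $\ell^k$ is linear and idempotent, and the coordinates of $\ell^k(y)$ sum to zero. It vanishes on $\mu$ and on each conditional distribution $\mu(\cdot\mid t_k)$. If $y$ is a probability vector, then
$$y(\tau)-1/K\le\ell^k(y)_\tau\le y(\tau). \tag{A.2}$$

Suppose that the opponent's strategy has image $\xi$ and name distribution $y$. Type $t_k$ obtains from $(x,d,\tau,e)$ the utility
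$$h_k(d,\xi)-\mathbf 1\big[x\ne d\text{ and }(e,\tau_k)\ne(1,t_k)\big]+\begin{cases}2y(\tau)&\text{if }e=1,\\ p/2+\ell^k(y)_\tau&\text{if }e=0.\end{cases}$$
This is affine in the opponent's strategy, so it defines a type. Unlisted actions get a constant utility so low that they are never optimal.

The penalty term can always be avoided by taking $x=d$. Therefore an action is optimal exactly when $d$ maximizes the first term, $(\tau,e)$ maximizes the last, and the penalty is zero.

Let $\hat s_k$ play $(x_k^0,x_k^0,\tau,0)$ with $\tau\sim\mu$, and put $\alpha_k(t,x)=(x,d_k(t),t,1)$. In match $t$, we have $y(t)\ge p$ and $y(\tau)\le1/K^2$ for $\tau\neq t$. By (A.2), the pair $(t,1)$ is strictly optimal.

An uninformed $t_k$ faces $y=p\,\mu(\cdot\mid t_k)+q\mu$. Every $(\tau,0)$ then yields $p/2$, and every $(\tau,1)$ yields at most $2/K<p/2$. So $(\hat b,\hat s)$ is an equilibrium.

**Step 3: Existence.** Let $\rho_j=\sum_{m\in M_j}\varepsilon_m$. We look for an equilibrium with these features:

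- Incumbents keep $\hat b$ among themselves.
- Each mutant $m$ behaves in the same way toward all incumbents. Let $y^m$ be the name distribution of this behavior.
- All incumbents who observe $m$ use the same strategy, supported on listed actions with $x=d$.
- Incumbents of population $j$ use the default $(x_j^0,x_j^0,\tau,0)$, with $\tau$ distributed as
$$\lambda_j=\mu-\frac1{q(1-\rho_j)}\sum_{m\in M_j}\varepsilon_m\,\ell^k(y^m).$$

For small $|\varepsilon|$, the vector $\lambda_j$ is a probability vector within $O(|\varepsilon|)$ of $\mu$. It depends continuously on the mutants' strategies. On actions with $x=d$, all incumbents of a population have the same preferences.

Kakutani's theorem therefore gives a profile of the stated form in which the mutants and the incumbents observing them all play best replies. The restriction to $x=d$ does not bind, by Step 2.

The choice of $\lambda_j$ makes $\ell^k$ vanish at the name distribution faced by every uninformed $t_k$. The other comparisons in Steps 1 and 2 were strict, so they persist. The profile is an equilibrium, and it is $O(|\varepsilon|)$-nearby.

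**Step 4: Loss.** Consider any $\bar\eta$-nearby equilibrium, with $\bar\eta$ and $|\varepsilon|$ small. By strictness, informed incumbents in a match $t\in T$ still use only $(t,1)$. Every default still gives positive probability to every $(\tau,0)$.

At the name distribution faced by an uninformed $t_k$, all coordinates of $\ell^k$ must therefore be equal. Since they sum to zero, they vanish. If $M_j\ne\varnothing$, that distribution is
$$(1-\rho_j)\big[p\,\mu(\cdot\mid t_k)+q\bar y\big]+\rho_jY^{t_k}.$$
Here $\bar y$ is the average name distribution of the incumbents' defaults in population $j$, and $Y^{t_k}$ is the average name distribution of the mutants against $t_k$. It follows that
$$w:=\ell^k(Y^{t_k})\quad\text{does not depend on }t_k .$$
By (A.2), $w$ is bounded above by a probability vector. So at most $8r/p$ of its coordinates are at least $p/(8r)$.

Let $m$ have the largest share in $M_j$. Call $t_k$ *lenient* if, on observing $m$, she gives positive probability to some $(\tau,1)$ with $\tau_k=t_k$. The best pair with $e=0$ yields at least $p/2$, so $m$ must use the name $\tau$ against her with probability at least $p/4$. Hence $Y^{t_k}(\tau)\ge p/(4r)$, and (A.2) gives $w_\tau\ge p/(8r)$.

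Different lenient types give different names $\tau$. Their total share is thus at most $8r/(pK)$. Every other incumbent who observes $m$ plays $x=d$, where $d$ satisfies (A.1). The fitness of $m$ is therefore at most
$$v_j^0-4\sigma+\sigma+\frac{8rR}{pK}+o(1)\le v_j^0-2\sigma+o(1).\qquad∎$$

### Proof of Lemma A.1 for $n\ge3$

**Step 1: Actions.** Choose punishments $\gamma^j$ and $\sigma>0$ with $D_j(\gamma^j)<v_j^0-4\sigma$ at $p_0$, for all $j$. Split each element of each $T_k$ into $nr$ parts, and extend $\gamma^j$ accordingly. Then $|T_k|\ge nr$ and all shares are at most $1/3$. Let $B_k\subseteq X_k$ be a finite set containing the supports of $s_k$, $b_k$ and all the $\gamma_k^j$.

For $j\ne k$, let $k^+$ and $k^-$ be the successor and predecessor of $k$ in the cyclic order on $N\setminus\{j\}$. They depend on $j$ and may coincide. The symbols $k+1$ and $k+2$ refer to the cyclic order on $N$.

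Player $k$ has four kinds of listed actions:

- A *naming action* $(x,\tau)\in B_k\times T$, with image $x$.
- A *blank* for each $x\in B_k$, with image $x$.
- An *objection* for each $\tau\in T$, with an arbitrary image.
- A *sanction*. It specifies a *target* $g\ne k$, a *declared type* in $T_k$ and, for each $j\ne k$, an *intention* $x_k^j\in B_k$ and a *complaint* $c_k^j\in B_{k^-}$. Its image is $x_k^g$.

Let $\hat s_k(t_k)$ play blanks according to $s_k(t_k)$, and put $\alpha_k(t,x)=(x,t)$.

**Step 2: Preferences.** Let $\nu_l(\tau)$ be the indicator that player $l$ uses a naming action with name $\tau$. Let $y_l(g)$ be the indicator that $l$ uses a sanction with target $g$, and put $y_l=\sum_gy_l(g)$. Fix $\kappa>0$ with $4n^4R\kappa/p\le\sigma$. Define the following functions of the actions of $k$'s opponents:
$$F_k=\Big(1-\frac{y_{k+1}}p\Big)\Big(1-\frac{y_{k+2}}p\Big),\qquad E_k=\sum_{\substack{l,l'\ne k\\ l\ne l'}}y_l(k)\big(p-y_{l'}(l)\big),$$
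$$Q_{k,\tau}=\frac{\nu_{k+2}(\tau)}{p^2\mu_{-k}(\tau_{-k})}\Big(\sum_{\tau'\ne\tau}\nu_{k+1}(\tau')-\nu_{k+1}(\tau)\Big),$$
$$W_{k,\tau}=F_k+E_k+Q_{k,\tau}-\kappa\sum_{l\ne k}y_l .$$
Every product involves distinct players. So the expectations within a match are obtained by replacing indicators with probabilities, and we use the same symbols for them.

Next, suppose that $k$ uses a sanction, and let $j\ne k$. If all players outside $\{j,k\}$ also use sanctions, let $\omega\in T_{-j}$ be the profile of declared types, and put
$$\Gamma_k^j=-\mathbf 1\big[x_k^j=c_{k^+}^j\big]+\mathbf 1\big[c_k^j=x_{k^-}^j\big]-\gamma_{k^-}^j(\omega)(c_k^j).$$
Otherwise put $\Gamma_k^j=0$. The utility function of type $t_k$ is as follows.

| Own action | Utility |
|---|---|
| naming action $(x,\tau)$ | $\nu_{k+1}(\tau)$ |
| blank | $p/2$ |
| objection $\tau$ with $\tau_k=t_k$ | $p/2+\kappa'W_{k,\tau}$ |
| sanction declaring $t_k$, with target $g$ | $\frac4p\sum_{l\ne k}y_l+\kappa'\big(y_g(k)+\sum_{j\ne k}\Gamma_k^j\big)$ |
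| any other action | $-1$ |

Here $\kappa'>0$ is so small that the terms containing it never exceed $p/8$ in absolute value. Sanctions that declare a false type are never optimal. Among truthful sanctions, the target, the intentions and the complaints enter additively, so each is optimized separately.

In a match $t\in T$, naming $t$ yields $p$, and all other actions yield at most $5p/8$. In that match $F_k=1$, $E_k=0$ and all $y_l=0$. Also, $Q_{k,\tau}$ equals $-1/\mu_{-k}(\tau_{-k})$ if $t=\tau$, and $0$ otherwise. Hence
$$\sum_{t_{-k}\in T_{-k}}\mu_{-k}(t_{-k})\,W_{k,\tau}(t)=0\qquad\text{whenever }t_k=\tau_k. \tag{A.3}$$
An uninformed $t_k$ thus gets $p/2$ from blanks and from her own objections, and at most $p/3$ from any other action. So $(\hat b,\hat s)$ is an equilibrium.

**Step 3: Existence.** Hold fixed the incumbents' defaults and their play among themselves. In a match with exactly one mutant, in position $j$, restrict the informed incumbents to truthful sanctions with target $j$. Apply Nash's theorem to all remaining choices. We check that the result is a focal equilibrium.

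In a match with one mutant, each incumbent $k$ faces another incumbent $l$ with $y_l=p$. Sanctions are therefore strictly best. No incumbent targets $k$, so $j$ is an optimal target. The restriction does not bind.

In such a match, at least one of $k+1$ and $k+2$ is an incumbent, which gives $F_k=Q_{k,\tau}=0$. Also $E_k=0$, because $y_l(k)>0$ requires $l=j$, and then $y_{l'}(j)=p$. Hence $W_{k,\tau}\le-\kappa p$.

The probability that $k$ meets several mutants is at most $O(|\varepsilon|)$ times the probability that she meets exactly one. Together with (A.3), this shows that no objection beats a blank for an uninformed incumbent when $|\varepsilon|$ is small. The remaining comparisons in Step 2 were strict.

**Step 4: Matches with one mutant.** Now take any $\bar\eta$-nearby equilibrium, with $\bar\eta$ and $|\varepsilon|$ small. By strictness, the incumbents' defaults use only blanks and objections, and informed players in a match $t\in T$ only name $t$. Thus (A.3) still holds, and $y_k\le p$ for every incumbent in every match.

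Fix a match between a mutant in position $j$ and incumbents $\omega\in T_{-j}$. Let $\zeta^j(\omega)$ be the profile induced by $\gamma^j$ at $p$, and put $\Phi=\sum_{k\ne j}(F_k+E_k)$. We claim that every $F_k$ and $E_k$ with $k\ne j$ is nonnegative, and that
$$\big\|\text{image of the incumbents' play}-\zeta^j(\omega)\big\|_{TV}\le\frac{4n^2}p\,\Phi+o(1). \tag{A.4}$$

*Case 1: $y_l<p/2$ for every $l\in N$.* Then $F_k\ge1/4$ and $E_k\ge0$, so the claim is immediate.

*Case 2: $y_l\ge p/2$ for some $l$.* Every incumbent $k\ne l$ gets more than $1$ from a truthful sanction, so $y_k=p$. If $l$ is an incumbent, then there is another incumbent since $n\ge3$, and the same argument gives $y_l=p$. Thus all informed incumbents use truthful sanctions, and $F_k=0$ for all $k\ne j$.

Consider the intentions first. Let $\xi_k$ be the distribution of $x_k^j$ under the informed strategy of $k$. Suppose that $\xi_k\ne\gamma_k^j(\omega)$. Player $k^+$ chooses $c^j_{k^+}$ to maximize $\xi_k-\gamma_k^j(\omega)$, so she complains only about points where this difference is positive. Then $k$ uses an intention that draws a complaint with positive probability, although some other intention draws none. This is not optimal. Hence
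$$\xi_k=\gamma_k^j(\omega)\qquad\text{for all }k\ne j .$$

Now consider the targets. Suppose that an incumbent $l$ targets an incumbent $k$ with probability $a=y_l(k)>0$. Optimality of this target requires
$$y:=y_j(l)\le y_k(l)\le p .$$
A term $y_l(k)(p-y_{l'}(l))$ of $E_k$ could be negative only if $l'=j$, $y_l(k)>0$ and $y_j(l)>p$. We have just excluded this, so all terms of all the $E_k$, $k\ne j$, are nonnegative.

Keep one term from each of $E_k$ and $E_l$. Since $p-y_k(j)\ge y_k(l)\ge y$ and $a\le p$,
$$\Phi\ge a(p-y)+y\big(p-y_k(j)\big)\ge a(p-y)+y^2\ge ap-\frac{a^2}4\ge\frac34\,pa .$$
So the probability that some incumbent uses a sanction with a target other than $j$ is at most $4n^2\Phi/(3p)$. The intentions for target $j$ are distributed as $\gamma^j(\omega)$, and the defaults are within $o(1)$ of the original ones. This proves (A.4).

**Step 5: Loss.** Fix an incumbent $t_k$. The number of opponent profiles containing exactly one mutant is at most
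$$\sum_{j\ne k}\frac{r\,|T_{-k}|}{|T_j|}<|T_{-k}| .$$
In each of these matches, $Q_{k,\tau}<0$ for at most one $\tau$. Indeed, negativity requires $\tau$ to carry more than half of the probability that $k+1$ puts on names. There are $|T_{-k}|$ names with $\tau_k=t_k$. So one of them has $Q_{k,\tau}\ge0$ in all these matches.

The default of $t_k$ still uses blanks, so the expectation of $W_{k,\tau}$ under her uninformed belief is at most zero. Matches without mutants contribute zero, by (A.3). Matches with several mutants have probability $O(|\varepsilon|^2)$. Consequently,
$$\sum_{t_{-k}\text{ with one mutant}}\tilde\mu_{-k}(t_{-k})\,(F_k+E_k)\le n\kappa|\varepsilon|+O(|\varepsilon|^2).$$
Multiply by $\tilde\mu_k(t_k)$, and sum over all $k$ and all $t_k\in T_k$. This gives
$$\sum_j\sum_{m\in M_j}\varepsilon_m\sum_{\omega\in T_{-j}}\tilde\mu_{-j}(\omega)\,\Phi(m,\omega)\le n^2\kappa|\varepsilon|+O(|\varepsilon|^2).$$
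For some mutant $m\in M_j$, the innermost sum is therefore at most $n^2\kappa+o(1)$.

Against $\zeta^j$, no combination of a default and informed strategies earns more than $D_j(\gamma^j)$ in $H$. By (A.4), the fitness of $m$ is at most
$$v_j^0-4\sigma+\sigma+\frac{4n^4R\kappa}p+o(1)\le v_j^0-2\sigma+o(1).\qquad∎$$

### Proofs of Theorems 3.3 and 3.6

Apply Lemma A.1 with $p_0=p$ and $\beta=b$, and let $L=\max_i|\hat A_i|$. In an $(L,0)$-version, the listed actions can be identified with distinct actions having the required images. The resulting configuration realizes $P$. Since $\pi=f\circ\phi$, it is balanced. ∎

### Proof of Corollary 3.5

In the proof for $n=2$, make the same choices for both players, and give the unlisted actions a name with $\tau_1=\tau_2$. Identify player 2's action $(x,d,(\tau_1,\tau_2),e)$ with player 1's action $(x,d,(\tau_2,\tau_1),e)$. The two populations then have the same preferences and strategies.

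A post-entry equilibrium of the single population is a symmetric equilibrium of the two-population model, with the same entry in both populations. So Step 4 applies. In Step 3, applying Kakutani's theorem to symmetric profiles gives a symmetric nearby equilibrium. ∎

### Proof of Theorem 4.1

Apply Lemma A.1, and put $\Psi_t^0(\beta)=f(q_0s(t)+p_0\beta)$. By regularity, there are $\varrho>0$ and continuous maps $\iota_t$, defined on the cube $[-\varrho,\varrho]^n$, such that
$$\Psi_t^0(\iota_t(u))=\Psi_t^0(b(t))+u$$
and the values of $\iota_t$ satisfy condition 3 of the lemma.

Let $L=\max_i|\hat A_i|$. In an $(L,\delta)$-version, assign distinct actions to the listed actions, each with an image within $\delta$ of the required point. Redefine $\phi$ on these actions so that it takes the required values. By uniform continuity of $f$, the new error $|\pi-f\circ\phi|$ tends to zero with $\delta$. So conditions 1 and 2 hold for small $\delta$.

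Let $\Psi_t(\beta)$ be the actual payoff vector in match $t$ when $\beta(t)=\beta$. It is continuous in $\beta$. For small $\delta\le\varrho/2$, it is within $\varrho/2$ of $\Psi_t^0(\beta)$. The map
$$u\mapsto(v-v^0)+\Psi_t^0(\iota_t(u))-\Psi_t(\iota_t(u))$$
then sends the cube into itself, and has a fixed point $u_t$ by Brouwer's theorem.

Put $\beta(t)=\iota_t(u_t)$. The payoff vector in match $t$ is now $\Psi_t^0(b(t))+v-v^0$. Since $P$ is balanced at $p_0$, every type in population $i$ has fitness $v_i$. Lemma A.1 gives stability. ∎

### Proof of Theorem 4.2

(a) Call a finitely supported mixed profile *regular* if $f$, restricted to the mixed profiles on its support, has a derivative of rank $n$ there. Let $U$ be the set of payoff vectors of regular profiles. This set is open.

By full rank, in every finite subgame containing a certain fixed one, some $n\times n$ minor of the derivative is a nonzero polynomial. Regular profiles are dense in each such subgame, so the closure of $U$ contains $f(X)$. The open convex set $\operatorname{co}U$ therefore contains the interior of $\operatorname{co}f(X)$.

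Fix $v\in C$, and write it as a convex combination of points of $U$. Approximate the weights by rational numbers, and correct the error by translating all these points by one small vector. This gives
$$v=\frac1K\sum_{e\in\mathbb Z_K}f(\beta^e)$$
for some $K$ and some regular profiles $\beta^e$. Let $T_i=\mathbb Z_K$ with equal shares, and put $b(t)=\beta^{t_1+\dots+t_n}$. At $p_0=1$, this plan is regular and balanced, with fitness vector $v$. Whatever the defaults, $\underline v_j=m_j<v_j$.

For $n\ge3$, the plan is thus deterrent at $1$. For $n=2$, the average $\bar z_j$ does not depend on $t_k$. Choose the default $x_k^0$ to minimize $f_j(\bar z_j,\cdot)$. Then $f_j(\bar z_j,x_k^0)\le m_j<v_j$, and the plan is again deterrent.

Theorem 4.1 now provides constants that work on a neighborhood of $v$. Cover $C$ by finitely many such neighborhoods. Take the largest $L$, the smallest $\delta$, and $\bar p=1-\delta$.

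(b) A fitness vector $v$ lies in $\operatorname{co}\pi(A)$, so it is within $\delta$ of $\operatorname{co}f(X)$. By Theorem 3.1(a), a stable $v_j$ is at least the minmax value of $j$ in $G$, less $qR_G$.

Every action of $H$ is within $\delta$ of the image of an action of $G$. So that minmax value is at least $m_j$ minus an error that vanishes with $\delta$. Every limit of stable fitness vectors, as $\delta\to0$ and $p\to1$, therefore lies in $V$. The claim follows by compactness. ∎

### Proof of Theorem 4.3

Suppose that such a $w$ exists. We may assume that $w=\frac1K\sum_{e\in\mathbb Z_K}\pi(a^e)$ for some pure profiles $a^e$.

For each incumbent $t_i$ and each $e_i\in\mathbb Z_K$, introduce a mutant with constant utility and share $\epsilon\mu_i(t_i)/K$. It uses the default of $t_i$. In every match containing an incumbent, everybody behaves as though this mutant were $t_i$. In a match of $n$ mutants, informed players play their parts of $a^{e_1+\dots+e_n}$.

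The incumbents' beliefs and fitness are unchanged, so this is a focal equilibrium. In a match of $n$ mutants, all are informed with probability at least $1-nq$. Every mutant in population $i$ therefore earns at least
$$v_i+\epsilon^{n-1}\,(w_i-nqR_G-v_i)>v_i .$$
Both (i) and (ii) fail for every small $\epsilon$. ∎
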